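# Split decomposition in linear time by one lexicographic search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Cunningham's split decomposition of a connected graph can be computed in $O(n+m)$ time. One lexicographic search builds a binary tree of candidate sets. We discard the candidates that are not sides of splits, group twins, and merge adjacent cliques and stars. The proof uses neither a modular decomposition algorithm nor an algorithm for overlap components. Linear-time modular decomposition follows as a special case.

## 1. Introduction

### The theorem

Let $G=(V,E)$ be a connected simple graph with $n\ge 3$ vertices and $m$ edges, given by adjacency lists. (Smaller graphs are trivial.) For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. The *frontier* of $X$ is $N(V\setminus X)$.

A *split* is a partition of $V$ into two nonempty sides such that every vertex of one frontier is adjacent to every vertex of the other. It is *trivial* if one side is a singleton. A graph is *prime* if it has at least four vertices and only trivial splits.

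Fix a vertex $r$. A *bottom* is the side of a split that does not contain $r$. Two sets *overlap* if they meet and neither contains the other. A bottom is *strong* if it overlaps no bottom, and *weak* otherwise.

A *hierarchy* is a family of pairwise non-overlapping bottoms that contains $V\setminus\{r\}$ and all its singletons. We view it as a rooted tree under inclusion. At a non-leaf node $X$, the children of $X$ and the *outer part* $V\setminus X$ partition $V$. The *quotient at $X$* has these parts as vertices, two parts being adjacent if $G$ has an edge between them.

The strong bottoms form a hierarchy $\mathcal T$. Cunningham [4] proved that

> every quotient of $\mathcal T$ is prime, a clique or a star.

The tree $\mathcal T$, with $r$ attached to its root and each non-leaf node labelled by its quotient, is the *split decomposition* of $G$. This structural fact, which describes the output, is the only result about splits that we use without proof.

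**Theorem.** *The tree $\mathcal T$, with all its quotients, their types and the centres of its stars, can be computed deterministically in $O(n+m)$ time.*

### Previous work

Cunningham [4] gave an $O(n^3)$ algorithm. This was improved to $O(nm)$ [6] and then to $O(n^2)$ [9]. Dahlhaus [5] first obtained linear time.

The simplest linear-time proof we know of is by Charbit, de Montgolfier and Raffinot [2]. It applies two substantial external algorithms to each breadth-first layer:

- linear-time modular decomposition (see [3, 11]);
- McConnell's algorithm for the orthogonal of a set family [10], which rests on Dahlhaus's algorithm for overlap components.

It also has to compress the set families involved, and it assembles the layers by a case analysis that maintains four invariants.

The incremental algorithm of Gioan, Paul, Tedder and Corneil [7] takes $O((n+m)\,\alpha(n+m))$ time. Paul and Rutter [12] recently removed the inverse Ackermann factor for circle graphs.

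### What is new

The theorem is known. The algorithm and its proof are new. One five-step procedure (Section 3) and a simple clean-up (Section 4) replace both external algorithms, the compression and the assembly. They use only arrays, linked lists and bucket sort.

The idea is easiest to see for a module $M$, that is, a set whose vertices all have the same neighbours outside it. Suppose that $G[M]$ and its complement are both connected. From the moment a lexicographic breadth-first search enters $M$ until it exhausts $M$, it visits only vertices of $M\cup N(M)$. So $M$ is a connected component of the complement of the graph induced by that stretch of the search. Merging vertices along non-edges as the search proceeds therefore produces $M$. It also produces useless sets, but these are easily discarded afterwards. For splits, the components of the deeper layers act as additional links.

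Several ingredients are borrowed. The use of layers and of the components below them comes from [2, 5]. Lexicographic search is from [13], and its implementation by partition refinement is from [8]. Its relation to modules is also used in [3]. The test by extreme positions in Section 4 adapts an idea from [1]. The facts in Section 2 are essentially known [2, 4], and we prove them all.

## 2. Elementary facts

**Lemma 1.** *Partition $V$ into sets each of which is a side of a split. If two parts are adjacent, the edges between them are exactly the pairs between their frontiers. Hence a union of parts is a side of a split of $G$ if and only if it is a side of a split of the quotient.*

*Proof.* Let $ab$ be an edge from part $P$ to part $P'$. Every frontier vertex of $P$ is adjacent to $b$. It therefore lies in $N(P')$, and so is adjacent to the whole frontier of $P'$.

Thus the edges between parts arise from the quotient by replacing each vertex with a nonempty set. The edges across a cut form a complete bipartite graph after this replacement exactly when they did before. ∎

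The *depth* of a vertex is its distance from $r$. Let $\operatorname{top}(X)$ be the set of vertices of least depth in $X$.

**Lemma 2.** *A nonempty set $X\not\ni r$ is a bottom if and only if the vertices of $\operatorname{top}(X)$ all have the same neighbours outside $X$, and the other vertices of $X$ have none. The frontier of a bottom is its top.*

*Proof.* Each vertex of $\operatorname{top}(X)$ has a neighbour $w$ of smaller depth, so it lies in the frontier. If $X$ is a bottom, every frontier vertex is adjacent to $w$, so it lies in $\operatorname{top}(X)$. The rest is the definition of a split. ∎

For $h\ge1$, a *branch of depth $h$* is a component $D$ of the subgraph induced by the vertices of depth at least $h$. It is the disjoint union of $\operatorname{top}(D)$, which has depth $h$, and some branches of depth $h+1$, called its *sub-branches*. Each sub-branch $C$ satisfies $\emptyset\ne N(C)\subseteq\operatorname{top}(D)$.

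**Lemma 3.** *Let $X$ be a bottom whose top $B$ has depth $h$, and let $C$ be a branch of depth $h+1$. Then either*

- *$C\subseteq X$ and $N(C)\subseteq B$, or*
- *$C\cap X=\emptyset$, and $N(C)$ contains $B$ or is disjoint from $B$.*

*Proof.* The set $C$ is connected and misses the frontier $B$, so it lies inside $X$ or outside $X$. In the first case $N(C)$ lies in $X$ and has depth $h$. In the second, a vertex of $C$ with a neighbour in $B$ is adjacent to all of $B$. ∎

**Lemma 4.** *Let $\mathcal F\supseteq\mathcal T$ be a hierarchy, and let $X$ be a non-leaf node of $\mathcal F$ with parent $P$. Then $X$ is weak if and only if the quotients of $\mathcal F$ at $X$ and at $P$ are*

- *both cliques, or*
- *both stars, with exactly one of the vertices $V\setminus X$ (at $X$) and $X$ (at $P$) being a centre.*

*Proof.* Let $J$ be the quotient at $P$ in $\mathcal F\setminus\{X\}$. By Lemma 1, it arises from the two quotients by deleting the two named vertices and joining their neighbourhoods completely. So the stated condition says exactly that $J$ is a clique or a star.

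If $J$ is a clique or a star, all its bipartitions are splits. A child of $X$ and a sibling of $X$ then together form a bottom that overlaps $X$.

Conversely, let $X$ be weak, and let $Y$ be the smallest strong bottom containing it. Then $X$ is a union of at least two, but not all, of the $\mathcal T$-children of $Y$. So the $\mathcal T$-quotient at $Y$ has a nontrivial split, and is a clique or a star. We have $P\subseteq Y$, and the $\mathcal T$-children of $Y$ are members of $\mathcal F$ that do not contain $X$. Hence each part of that quotient lies within one part of $J$. So $J$ arises from a clique or a star by identifying vertices, and is again a clique or a star. ∎

Call a node of $\mathcal T$ *series* if its quotient is a clique, and *parallel* if its quotient is a star centred at the outer part. Lemma 4 with $\mathcal F=\mathcal T$ gives:

$$\text{No series node has a series child, and no parallel node has a parallel child.}\tag{1}$$

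For a bottom $X$, let $X^*$ be the graph obtained from $G[X]$ by exchanging edges and non-edges inside $\operatorname{top}(X)$.

**Lemma 5.** *Let $X\in\mathcal T$. If $G[X]$ is disconnected, then $X$ is parallel. If $X^*$ is disconnected, then $X$ is series.*

*Proof.* Let $B=\operatorname{top}(X)$. As $G$ is connected, every component of either graph meets $B$. So in either case $X$ is a disjoint union of two sets $X_1,X_2$ that both meet $B$, with the following property. In the first case $G$ has no edge between them. In the second, its edges between them are exactly the pairs between $X_1\cap B$ and $X_2\cap B$. By Lemma 2, both sets are bottoms.

A child of $X$ that met both sets would, being strong, contain both, which is impossible. So $X_1$ and $X_2$ are unions of children. Hence the quotient at $X$ has three vertices or a nontrivial split, and is a clique or a star. Its outer part has degree at least two. So $X$ is series if there is an edge between $X_1$ and $X_2$, and parallel otherwise. ∎

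## 3. The search

We maintain a partition of $V\setminus\{r\}$ into *clusters*, initially singletons. The only operation is to merge two clusters; several clusters are merged two at a time. A *candidate* is a set that is a cluster at some moment.

We process the branches by decreasing depth. When we reach a branch $D$, its clusters are its sub-branches and the singletons of $\operatorname{top}(D)$. We call Explore$(\operatorname{top}(D))$, defined below, and then merge all the clusters in $D$. At the very end we merge the branches of depth 1. The candidates thus form a binary tree with root $V\setminus\{r\}$.

Each active call of Explore has a *queue*: an ordered list of disjoint sets of unvisited vertices, called *classes*. To *refine by* a set $R$ is to replace each class $K$, **in the queue of every active call**, by $K\cap R$ followed by $K\setminus R$. Empty classes are always dropped.

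> **Explore$(S)$**
>
> 1. Choose any $x\in S$, the *pivot*, and mark it visited. Let $A=S\cap N(x)$. Create this call's queue $Q$, with the single class $S\setminus(A\cup\{x\})$.
> 2. Refine by $N(x)$. Then refine by $N(x)\cup N(C)$ for each sub-branch $C$ of $D$ such that $x$ is the first visited vertex of $N(C)$.
> 3. If $A\neq\emptyset$, call Explore$(A)$.
> 4. (*Checkpoint.*) Let $I$ be the set of visited vertices of $S$.
>    - (a) While two nonadjacent vertices of $I$ lie in different clusters, merge these clusters.
>    - (b) Take the sub-branches $C$ with $N(C)\subseteq I$ that are not yet attached. Order them by increasing $|N(C)|$, with bottoms last among ties. *Attach* each in turn, by merging all clusters that meet $C\cup N(C)$.
> 5. If $Q$ is empty, return. Otherwise remove its first class $S'$, call Explore$(S')$, and go to step 4.

A call, together with its recursive calls, visits exactly the vertices of $S$, each once. At each of its checkpoints, $Q$ is a partition of $S\setminus I$. At the last one, $I=S$.

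### What the search finds

**Lemma 6.** *Let $X$ be a bottom with $G[X]$ connected, and let $B=\operatorname{top}(X)$. Let $x$ be the first visited vertex of $B$. Then the call with pivot $x$ has a checkpoint with $B\subseteq I$, and at the first such checkpoint $I\subseteq B\cup N(X)$.*

*Proof.* Since $X$ is connected, $B$ lies in the top of a single branch. Consider a pivot $v\notin B$ in that top. It lies outside $X$. By Lemmas 2 and 3, each refining set it uses, including $N(v)$, contains $B$ or is disjoint from $B$. So $B$ stays together until $x$ is chosen, and the call Explore$(S)$ with pivot $x$ has $B\subseteq S$.

Let $Z=S\setminus(B\cup N(X))$. No vertex of $Z$ has a neighbour in $B$, so the first checkpoint of this call has $I\cap Z=\emptyset$. Consider any checkpoint of this call with $I\cap Z=\emptyset$ and $B\not\subseteq I$. It suffices to show that the first class of $Q$ misses $Z$.

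*Every set that has refined $Q$ so far contains $B$ or misses $Z$.* Indeed, it came from a pivot $v\in I$. If $v\in N(X)$, then $N(v)\supseteq B$. If $v\in B$, then $N(v)$ misses $Z$, and by Lemma 3 any $N(C)$ containing $v$ lies inside $B$ or contains $B$.

*One of these sets misses $Z$ and contains a vertex $b\in B\setminus I$.* Indeed, since $G[X]$ is connected, there are $u\in B\cap I$ and $b\in B\setminus I$ that are adjacent, or that both lie in $N(C)$ for some sub-branch $C\subseteq X$. In the first case take $N(u)$. In the second take $N(v)\cup N(C)$, where $v\in B\cap I$ is the first visited vertex of $N(C)$.

So for each $z\in Z$, some refining set contained $b$ and not $z$, while none contained $z$ and not $b$. Hence $b$ is in an earlier class than $z$. ∎

**Proposition 7.** *Let $Y\in\mathcal T$. If $Y$ is neither series nor parallel, or if its parent is series, then $Y$ is a candidate.*

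*Proof.* We first find $X\in\mathcal T$ such that $G[X]$ is connected and $Y$ is a component of $X^*$.

In the first case, $X=Y$ works by Lemma 5. In the second, let $X$ be the parent of $Y$; it is connected by Lemma 5. Every child of $X$ meets $\operatorname{top}(X)$, so the tops of the children partition $\operatorname{top}(X)$. By Lemma 1, $X^*$ has no edge between different children. Finally, $X^*[Y]=Y^*$ is connected by (1) and Lemma 5.

Let $B=\operatorname{top}(X)$, and let $\kappa$ be the checkpoint given by Lemma 6. An earlier checkpoint either precedes the visit of $x$, or belongs to the call with pivot $x$ or to a call nested in it. Therefore:

$$\text{Up to and including }\kappa,\text{ every set }I\text{ that meets }B\text{ lies in }B\cup N(X).\text{ Before }\kappa,\text{ no set }I\text{ contains }B.\tag{2}$$

Call a sub-branch $C$ *inner* if $C\subseteq X$, and *enclosing* if $C\cap X=\emptyset$ and $N(C)\supseteq B$. Inner sub-branches are attached at $\kappa$ or earlier. By (2), enclosing ones are attached at $\kappa$ or later.

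We claim that each inner $C'$ is attached before each enclosing $C$. Since $N(C')\subseteq B\subseteq N(C)$, only the tie $N(C')=B=N(C)$ needs checking. In that case every vertex of $\operatorname{top}(C)$ has a neighbour in $B$, and hence is adjacent to all of $B$. So $C$ is a bottom. If $C'$ were also a bottom, then $C\cup C'$ would be a bottom overlapping $X$, although $X$ is strong. So the tie is broken in favour of $C'$, as claimed.

Now stop the algorithm during $\kappa$, as soon as rule (a) is finished and all inner sub-branches are attached. No enclosing sub-branch has been attached yet.

When the processing of this branch began, each cluster lay inside $Y$ or outside $Y$. No merge so far has changed this:

- Suppose rule (a) is applied to $u\in Y$ and $v$. Then $u\in B$, so $v\in B\cup N(X)$ by (2). As $v$ is not adjacent to $u$, it lies in $B$. So $uv$ is an edge of $X^*$, and $v\in Y$.
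- If $C$ is inner, then $C\cup N(C)$ is connected in $X^*$, so it lies inside $Y$ or outside $Y$.
- If $C$ is neither inner nor enclosing, then $C\cup N(C)$ misses $X$, by Lemma 3.

On the other hand, the two ends of every edge of $X^*$ now share a cluster. Rule (a) ensures this for edges inside $B$, and the inner attachments ensure it for all other edges. Hence $Y$ is a cluster. ∎

### Running time

**Lemma 8.** *The tree of candidates can be built in $O(n+m)$ time.*

*Proof.* **Branches.** Compute depths by breadth-first search. Then, for decreasing $h$, form a graph whose nodes are the vertices of depth $h$ and the branches of depth $h+1$. Its edges come from the edges of $G$ within depth $h$ or between depths $h$ and $h+1$. Its components give the branches of depth $h$. Each edge of $G$ is used at most once.

Scanning the edges at $\operatorname{top}(C)$ gives $N(C)$. It also tells us whether $C$ is a bottom, namely whether $\operatorname{top}(C)$ is completely joined to $N(C)$. Each vertex $v$ stores the branches $C$ with $v\in N(C)$. Note that $\sum_C|N(C)|\le m$, and that each vertex other than $r$ is a pivot exactly once.

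**Queues.** Store sets and queues as doubly linked lists. Each vertex points to its class, and each class to its call. Step 1 removes $x$ and $A$ from $S$ and keeps the remainder as a class, in $O(\deg x)$ time.

Refining by $R$ takes $O(|R|)$ time: move the vertices of $R$ from each class they meet into a new class just before it. After refining by $N(x)$, the set $N(x)\cup N(C)$ has the same effect as $N(C)\setminus N(x)$. We use the latter, at cost $O(|N(C)|)$.

**The lists for rule (b).** A sub-branch $C$ is attached by the innermost call whose set contains $N(C)$. We identify this call in step 2, when the first vertex of $N(C)$ is visited. It is the outermost call whose queue holds a vertex of $N(C)$, or the current call if there is none. With recursion depths stored, finding it takes $O(|N(C)|)$ time.

Keep a count of the unvisited vertices of $N(C)$. When it reaches zero, put $C$ on a list for that call's next checkpoint. Bucket-sorting such a list takes time proportional to its length plus its largest $|N(C)|$. This is $O(m)$ in total.

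**Merges.** Each cluster keeps a linked list of its vertices in $\operatorname{top}(D)$, so a merge takes constant time. There are $n-2$ merges in all. It remains to find the clusters to merge.

Each call returns a list of the clusters that meet its set. Consider the call with pivot $x$. Let $\mathcal K$ be the list returned in step 3, empty if $A=\emptyset$. Label each vertex of $A$ with $x$ and with its cluster in $\mathcal K$, in $O(\deg x)$ time. Every merge of this call will be into the cluster $M$ of $x$, and a merged member of $\mathcal K$ is removed from $\mathcal K$. The call finally returns $\mathcal K$ together with $M$.

*Rule (a)* has nothing to do at the first checkpoint. After Explore$(S')$, merge the returned clusters into $M$. This is allowed because $x$ has no neighbour in $S'$. Now $I\setminus A\subseteq M$, so only nonadjacent pairs between $A$ and $S'$ can still be in different clusters.

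The queue was refined by $N(u)$ for each $u\in A$ before $S'$ left it. So each such $u$ is adjacent to all of $S'$ or to none of it. Mark the neighbours of the pivot $x'$ of $S'$. Scan the list of each cluster in $\mathcal K$ until an unmarked vertex appears, and if one does, merge that cluster into $M$. Each scanned vertex is a neighbour of $x'$ or causes a merge. So the total cost over all calls is $O(n+m)$.

*In rule (b)* we have $N(C)\not\subseteq A$, since otherwise $C$ was attached during step 3. So $M$ meets $N(C)$. The other clusters meeting $N(C)$ belong to $\mathcal K$, and the labels locate them in $O(|N(C)|)$ time. Merge them and $C$ into $M$. ∎

## 4. From candidates to the split decomposition

**Lemma 9.** *All quotients of a given hierarchy can be computed in $O(n+m)$ total time.*

*Proof.* Working upwards, give each node a representative in its top, inherited from a child whose representative has least depth. By Lemmas 1 and 2, two children of $X$ are adjacent exactly when their representatives are. A child is adjacent to the outer part exactly when its representative has the same depth as that of $X$.

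Mark the children's representatives, and scan the adjacency lists of all of them except the one inherited by $X$. This finds every edge between children. Over the whole tree, each vertex is scanned at most once. ∎

### Proof of the theorem

Build the tree of candidates (Lemma 8), and then perform three steps.

**Step A: discard the candidates that are not bottoms.** Let $F(X)$ be the set of vertices of $G$ that have a neighbour in $X\setminus\operatorname{top}(X)$, or are adjacent to some but not all of $\operatorname{top}(X)$. By Lemma 2, $X$ is a bottom if and only if $F(X)\subseteq X$.

Number the leaves of the candidate tree $1,\dots,n-1$ from left to right, and give $r$ the number $0$. Every candidate is now an interval. So it suffices to know the least and greatest elements of $F(X)$, when this set is nonempty.

For a leaf, $F$ is empty. Let $X$ have children $Y$ and $Z$, with representatives $y\in\operatorname{top}(Y)$ and $z\in\operatorname{top}(Z)$. Name them so that $z$ is deeper than $y$, or the depths are equal and $\deg y\le\deg z$. Directly from the definition,

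$$F(X)=F(Y)\cup F(Z)\cup\begin{cases}N(z)&\text{if $z$ is deeper than $y$,}\\ N(y)\mathbin{\triangle}N(z)&\text{otherwise.}\end{cases}$$

So the two extremes of $F(X)$ are found in $O(\deg z)$ time. Let $y$ represent $X$. Each vertex plays the role of $z$ at most once, so the total time is linear.

Delete the candidates that fail the test, linking each survivor to its nearest surviving ancestor in one traversal. The result is a hierarchy $\mathcal F$.

**Step B: group true twins, then group false twins.** Two children of a node are *true twins* if they have the same closed neighbourhood in its quotient, and *false twins* if they have the same open neighbourhood. To *group* twins of one kind is to add to $\mathcal F$, at every node, the union of each equivalence class of such twins.

By Lemma 1, any union of mutual twins is a bottom, so $\mathcal F$ remains a hierarchy. To find the classes, compute the quotients by Lemma 9, and refine each set of children by all the closed (or open) neighbourhoods of its quotient. This takes linear time.

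*Claim. Let $X\in\mathcal T$ be series (respectively parallel), with all its $\mathcal T$-children in $\mathcal F$. After grouping true (respectively false) twins, $X$ belongs to $\mathcal F$.*

Suppose $X\notin\mathcal F$, and let $P$ be the smallest member of $\mathcal F$ containing $X$. Since $X$ is strong, it is a union of children $P_1,\dots,P_k$ of $P$, with $k\ge2$. Each $P_i$ is a union of $\mathcal T$-children of $X$, because these belong to $\mathcal F$.

So the $P_i$ are pairwise adjacent (respectively nonadjacent), and each of them meets $\operatorname{top}(X)$. Hence they are mutual twins. If another child $P'$ of $P$ were their twin, then $P_1\cup P'$ would be a bottom overlapping $X$. So they form a whole class, which proves the claim.

By Proposition 7, after Step A the hierarchy contains every child of a series node. So the first grouping supplies all the series nodes. By Proposition 7 again, $\mathcal F$ now contains every strong bottom that is not parallel. By (1), this includes every child of a parallel node. So the second grouping supplies all the parallel nodes, and $\mathcal F\supseteq\mathcal T$.

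**Step C: discard the weak bottoms.** Compute the quotients of $\mathcal F$, and recognise cliques, stars and centres from their degrees. The root and the leaves are strong. For every other node, Lemma 4 decides in constant time whether it is weak. Deleting all weak nodes at once leaves $\mathcal T$.

A last application of Lemma 9 gives the quotients of $\mathcal T$. Those that are neither cliques nor stars are prime. Every step took $O(n+m)$ time. ∎

**Remark.** Add a universal vertex $r$ to an arbitrary graph. By Lemma 2, the bottoms are exactly the nonempty modules of the original graph, so $\mathcal T$ is its modular decomposition tree. The proof therefore includes a linear-time modular decomposition algorithm. In this case there are no sub-branches, so rule (b) and the second half of step 2 disappear.

## References

1. C. Capelle, M. Habib, F. de Montgolfier. Graph decompositions and factorizing permutations. *Discrete Math. Theor. Comput. Sci.* 5 (2002), 55–70.
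2. P. Charbit, F. de Montgolfier, M. Raffinot. Linear time split decomposition revisited. *SIAM J. Discrete Math.* 26 (2012), 499–514. arXiv:0902.1700.
3. D. Corneil, M. Habib, C. Paul, M. Tedder. A recursive linear time modular decomposition algorithm via LexBFS. arXiv:0710.3901.
4. W. H. Cunningham. Decomposition of directed graphs. *SIAM J. Algebraic Discrete Methods* 3 (1982), 214–228.
5. E. Dahlhaus. Parallel algorithms for hierarchical clustering and applications to split decomposition and parity graph recognition. *J. Algorithms* 36 (2000), 205–240.
6. C. P. Gabor, K. J. Supowit, W.-L. Hsu. Recognizing circle graphs in polynomial time. *J. ACM* 36 (1989), 435–473.
7. E. Gioan, C. Paul, M. Tedder, D. Corneil. Practical and efficient split decomposition via graph-labelled trees. *Algorithmica* 69 (2014), 789–843. arXiv:1104.3283.
8. M. Habib, R. McConnell, C. Paul, L. Viennot. Lex-BFS and partition refinement, with applications to transitive orientation, interval graph recognition and consecutive ones testing. *Theoret. Comput. Sci.* 234 (2000), 59–84.
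9. T.-H. Ma, J. Spinrad. An $O(n^2)$ algorithm for undirected split decomposition. *J. Algorithms* 16 (1994), 145–160.
10. R. M. McConnell. A certifying algorithm for the consecutive-ones property. *SODA 2004*.
11. R. M. McConnell, J. P. Spinrad. Modular decomposition and transitive orientation. *Discrete Math.* 201 (1999), 189–241.
12. C. Paul, I. Rutter. Circle graphs can be recognized in linear time. *STACS 2026*, LIPIcs 364, article 72.
13. D. J. Rose, R. E. Tarjan, G. S. Lueker. Algorithmic aspects of vertex elimination on graphs. *SIAM J. Comput.* 5 (1976), 266–283.
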